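\documentclass{llncs}
\usepackage{a4wide,amsmath,amssymb,algorithm,algorithmic,paralist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\QI}{\mathcal Q_{\mathcal I}}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}

\title{Short Proofs for Linear Programming-based Mechanism Design without the Ellipsoid Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
K.~Elbassioni, K.~Mehlhorn and F.~Ramezani (Theory Comput.\ Syst.\ 2016) removed the Ellipsoid method from the Lavi--Swamy construction of truthful-in-expectation mechanisms. We give short, self-contained proofs of their two main theorems. The convex decomposition is found by one loop that never overshoots its target. The approximately truthful mechanism makes one take-it-or-leave-it offer to each player. It is also individually rational with probability one and needs a less accurate solution of the linear program.
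\end{abstract}

\section{Introduction}

A \emph{mechanism} asks $n$ selfish players for their valuations and then chooses an outcome and a price for each player. A player's \emph{utility} is her true value for the outcome minus her price. The designer wants high \emph{social welfare}, the sum of the values, and wants honest reports to be in the players' own interest. The VCG mechanism achieves both, but it has to maximize welfare exactly. For problems such as combinatorial auctions this is NP-hard.

Lavi and Swamy~\cite{LS} get around the difficulty through a linear programming relaxation. Their setting is as follows.
\begin{enumerate}
\item The fractional outcomes form a \emph{packing polytope} $\Q\subseteq\R^d_{\ge0}$: it is bounded and convex, and $0\le x\le y\in\Q$ implies $x\in\Q$. The actual outcomes are the points of $\QI:=\Q\cap\Z^d$.
\item A valuation is a linear function $v_i(x)=v_i^Tx$ with $v_i\ge0$. We write $v=\sum_iv_i$, $v_{-i}=v-v_i$ and $\opt(v)=\max_{x\in\Q}v(x)$.
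\item For some $\alpha\in(0,1]$ there is an \emph{$\alpha$-integrality-gap verifier}. This efficient algorithm takes an objective $c$ and a point $x^*\in\Q$ and returns $x\in\QI$ with $c^Tx\ge\alpha\,c^Tx^*$.
\end{enumerate}
They run VCG over $\Q$, write $\alpha$ times the resulting point as a convex combination of points of $\QI$, and sample from the combination. The decomposition, which builds on Carr and Vempala~\cite{CV}, uses the Ellipsoid method. So does the exact optimization over $\Q$ when $d$ is exponential. Elbassioni, Mehlhorn and Ramezani~\cite{EMR} replaced both steps by approximate ones.

\subsection{Our Results}

We reprove Theorems~1 and~2 of~\cite{EMR}. The proofs use no outside results.

\paragraph{Convex Decomposition.}
The following theorem is proved in Section~\ref{sec:dec}.

\begin{theorem}\label{thm:dec}
Let $\eps>0$ and $\Gamma\ge(1+\eps)^2$. Let $x^*\in\Q$ have $s\ge1$ nonzero components, and put $K:=\max\{1,\lceil\eps^{-2}\ln s\rceil\}$. With at most $sK$ calls to an $\alpha$-integrality-gap verifier, we can write $\alpha x^*/\Gamma$ as a convex combination of at most $sK+1$ points of $\QI$.
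\end{theorem}

For $\eps\le2$ we may take $\Gamma=1+4\eps$. For $s\ge2$ this gives Theorem~1 of~\cite{EMR} with its bounds of $sK$ calls and $s(K+1)$ points. That theorem is worded for all $s$ and all $\eps>0$, but both need a restriction. For $s=1$ it would promise a single point, which fails for $\Q=[0,1]$ and $x^*=\alpha=1$. Its proof rests on a covering algorithm that requires $\eps\le1/2$, and Appendix~I shows that the statement fails for very large $\eps$. For $\eps>2$ we claim only the factor $(1+\eps)^2$.

The proof in~\cite{EMR} has three stages. It analyzes a general algorithm for covering programs, applies it to get a combination that \emph{dominates} the target, and runs a second algorithm to remove the excess. The geometric method of Kraft, Fadaei and Bichler~\cite{KFB} also ends with such a repair stage, and it needs $O(s^2\eps^{-2})$ calls. Fadaei~\cite{Fad} finds exact decompositions by the Dantzig--Wolfe method, without a bound on the number of iterations.

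Our weights and their analysis are the standard ones of the multiplicative weights method~\cite{AHK}. Variable step lengths and the dropping of satisfied constraints come from~\cite{GK,Kha,You}, and zeroing entries of the verifier's answer from~\cite{LS,KFB}. What we add is to cap each step at the amount still missing. No excess ever arises, so the three stages become one loop.

\paragraph{Approximately Truthful-in-Expectation Mechanism.}
Now suppose that welfare over $\Q$ can only be approximated, by an FPTAS. As in~\cite{EMR}, the problem is \emph{separable}: the coordinates are partitioned into one block per player, and every valuation of player $i$ vanishes outside block $i$.

\begin{theorem}\label{thm:mech}
Let $\eps_0\in(0,1/2]$ and $0<\eps\le\eps_0^4/(512n^3)$. Suppose that the fractional welfare problem is separable and has an FPTAS, and that $\QI$ has an $\alpha$-integrality-gap verifier. Then there is a randomized integral mechanism that runs in time polynomial in the input size and $1/\eps$ and satisfies:
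\begin{compactenum}[(C1)]
\item No positive transfer: no price is negative.
\item Individual rationality: a truthful player has nonnegative utility with probability one.
\item $(1-\eps_0)$-truthfulness-in-expectation: whatever the others report, the truth gives a player at least $1-\eps_0$ times the expected utility of any other report.
\item Social efficiency: on reports $v_1,\dots,v_n$, the expected value of $v$ at the outcome is at least $\gamma\opt(v)$, where $\gamma=\alpha(1-\eps_0)/(1+\eps)^2$.
\end{compactenum}
\end{theorem}

Theorem~2 of~\cite{EMR} follows by taking $\eps=\eps_0^5/(512n^4)$. That theorem has the smaller factor $\alpha(1-\eps)(1-\eps_0)/(1+4\eps)$ and gives (C2) only with probability $1-\eps_0$. It also assumes that each player has a \emph{dominating allocation}, one that is best for all her possible valuations. Its authors asked whether the accuracy $\eps=\Theta(\eps_0^5/n^4)$ can be relaxed. Theorem~\ref{thm:mech} shows that $\Theta(\eps_0^4/n^3)$ suffices.

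The closest earlier work is the mechanism of Dughmi, Roughgarden, Vondr\'ak and Yan~\cite{DRVY}, which~\cite{EMR} refines. We take from~\cite{DRVY} the free lottery for a player's favorite outcome, the entry fee, the doubled lottery for players who enter, and the comparison with an ideal utility. Both papers admit a player only if she passes two tests. The analysis in~\cite{DRVY}, which also copes with sampling errors, treats small and large players in separate lemmas and does not address (C1) or (C2). The analysis in~\cite{EMR} shifts and truncates the VCG prices and needs two lemmas and four cases.

We fold the fee into the VCG price, by slightly \emph{inflating} its first term, and keep a single test: is the offer worth its price? The inflation makes prices nonnegative without truncation. It also makes the second test unnecessary, because a player who is small enough to be hurt by the approximation error cannot profit from any offer. The remaining test gives (C2) directly.

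\section{A One-Pass Algorithm for Convex Decompositions}\label{sec:dec}

We first write $\alpha x^*$ as a nonnegative combination of integral points whose coefficients have a small sum. Scaling then gives Theorem~\ref{thm:dec}.

\subsection{Peeling off Integral Points}

Algorithm~\ref{alg:dec} maintains the part $r$ of $\alpha x^*$ that is still missing. In each round it subtracts as large a multiple of an integral point as it can, subject to two limits. No coordinate of $r$ may become negative, and none may fall by more than a $1/K$ fraction of its initial value. The weights steer the verifier towards the coordinates that lag behind.

\begin{algorithm}[ht]
\caption{Exact decomposition of $\alpha x^*$}\label{alg:dec}
\begin{algorithmic}[1]
\STATE $r:=\alpha x^*$;\quad $b:=\alpha x^*/K$;\quad $\theta:=\eps/(1+\eps)$;\quad $w_j:=1$ for all $j$ with $x^*_j>0$
\WHILE{$r\ne0$}
\STATE $J:=\{j:r_j>0\}$;\quad $c_j:=w_j/b_j$ for $j\in J$, and $c_j:=0$ otherwise
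\STATE let $x$ be the verifier's answer to $(c,x^*)$, with its entries outside $J$ set to zero
\STATE $\lambda:=\min\{\min(r_j,b_j)/x_j\;:\;x_j>0\}$;\quad output $(\lambda,x)$
\STATE $r:=r-\lambda x$;\quad $w_j:=w_j\,(1-\theta\lambda x_j/b_j)$ for $j\in J$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
Algorithm~\ref{alg:dec} stops after $T\le sK$ rounds. Its outputs $(\lambda_t,x^t)$ satisfy $\lambda_t>0$, $x^t\in\QI$,
\[
\sum_{t=1}^T\lambda_tx^t=\alpha x^*\qquad\text{and}\qquad\Lambda:=\sum_{t=1}^T\lambda_t\le(1+\eps)^2.
\]
\end{lemma}

\begin{proof}
Consider a round that starts with $r\ge0$ and positive weights. Zeroing the entries outside $J$ keeps the answer in $\QI$ and does not change its objective value. Hence
\begin{equation}\label{eq:ver}
\sum_{j\in J}w_j\frac{x_j}{b_j}=c^Tx\ \ge\ \alpha\,c^Tx^*=K\sum_{j\in J}w_j .
\end{equation}
So $x\ne0$, and $\lambda$ is well defined and positive. By the choice of $\lambda$, the vector $r$ stays nonnegative and $f_j:=\lambda x_j/b_j$ lies in $[0,1]$ for $j\in J$. In particular the weights stay positive.

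For an index $j$ that attains the minimum in line~5, the integer $\lceil r_j/b_j\rceil$ drops by one. These $s$ integers start at $K$ and never increase. So $r=0$ after at most $sK$ rounds, and then $\sum_t\lambda_tx^t=\alpha x^*$.

By~\eqref{eq:ver}, a round multiplies $\sum_{j\in J}w_j$ by at most $1-\theta K\lambda\le e^{-\theta K\lambda}$. The set $J$ only shrinks. So for $j$ in the last set $J$, the final weight $w_j$ is at most $s\,e^{-\theta K\Lambda}$. On the other hand, convexity of $f\mapsto(1-\theta)^f$ on $[0,1]$ gives
\[
1-\theta f_j\ \ge\ (1-\theta)^{f_j}=(1+\eps)^{-f_j}\ \ge\ e^{-\eps f_j}.
\]
Over all rounds the numbers $f_j$ add up to $\alpha x^*_j/b_j=K$, so the final weight is at least $e^{-\eps K}$. The two bounds yield $\theta K\Lambda\le\eps K+\ln s\le(\eps+\eps^2)K$, that is, $\Lambda\le(1+\eps)^2$.
\qed
\end{proof}

\subsection{The Convex Decomposition}

\noindent{\it Proof of Theorem~\ref{thm:dec}.}
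Give $x^t$ the coefficient $\lambda_t/\Gamma$, and give the point $0\in\QI$ the remaining coefficient $1-\Lambda/\Gamma\ge0$. Each round makes one call to the verifier.
\qed

\medskip
For rational data the loop runs in exact arithmetic with numbers of polynomial length. Indeed, a round multiplies the common denominator of $r$, $b$ and the $\lambda_t$ by at most one entry of $x$, and each weight is a product of at most $sK$ factors.

\section{Approximately Truthful-in-Expectation Mechanisms}\label{sec:mech}

We build a deterministic fractional mechanism in Subsection~\ref{sec:frac} and round it in Subsection~\ref{sec:int}.

\subsection{The Fractional Mechanism}\label{sec:frac}

\begin{theorem}\label{thm:frac}
Under the assumptions of Theorem~\ref{thm:mech}, Algorithm~\ref{alg:mech} returns a point $\hat z\in\Q$ and prices $\hat\pi_i$ such that:
\begin{compactenum}[(D1)]
\item $0\le\hat\pi_i\le v_i(\hat z)$ for every player $i$, where $v_i$ is her report.
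\item Whatever the others report, the truth gives a player at least $1-\eps_0$ times the utility of any other report.
\item $v(\hat z)\ge(1-\eps_0)\opt(v)$.
\end{compactenum}
\end{theorem}

Let $\A$ be the FPTAS run with accuracy $\eps$. Thus $\A(v)\in\Q$ and $v(\A(v))\ge(1-\eps)\opt(v)$, and $\A(v)$ is given as a list of its nonzero entries. We also apply $\A$ to $v_{-i}$ and to $v_i$, by replacing the omitted valuations with zero.\footnote{If dominating allocations are given, they can be used in place of $\A(v_i)$ and the proof is unchanged.} For a vector $x$, we now write $x_i$ for $x$ with all entries outside block $i$ set to zero. Put
\[
q:=\frac{\eps_0}{4n}\le\frac18,\qquad\text{so that}\qquad \eps\le\frac{\eps_0q^3}{8}\le\frac{q^2}{4}.
\]

Each player receives a free share $qy^i$ of a nearly best outcome $y^i$ for her alone. She is also offered her part of $\A(v)$ together with a second share $qy^i$, at an inflated VCG price. The mechanism accepts or declines on her behalf, according to her report. A final scaling restores feasibility.

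\begin{algorithm}[ht]
\caption{The fractional mechanism}\label{alg:mech}
\begin{algorithmic}[1]
\STATE $x:=\A(v)$
\FOR{each player $i$}
\STATE $y^i:=\A(v_i)_i$;\quad $h_i:=(1+q^2)\,v_{-i}(\A(v_{-i}))$;\quad $p_i:=h_i-v_{-i}(x)$
\IF{$v_i(x_i+qy^i)\ge p_i$}
\STATE $z_i:=x_i+2qy^i$;\quad $\pi_i:=p_i$\qquad(player $i$ \emph{accepts})
\ELSE
\STATE $z_i:=qy^i$;\quad $\pi_i:=0$\qquad(player $i$ \emph{declines})
\ENDIF
\ENDFOR
\RETURN $(\hat z,\hat\pi):=(z,\pi)/(1+2nq)$, where $z=\sum_iz_i$
\end{algorithmic}
\end{algorithm}

\noindent{\it Proof of Theorem~\ref{thm:frac}.}
We have $y^i\in\Q$ and $z\le x+2q\sum_iy^i$. So $\hat z$ lies below a convex combination of points of $\Q$, and therefore $\hat z\in\Q$. The final scaling affects neither (D1) nor (D2), so we argue with $z$ and $\pi$.

The number $h_i$ does not depend on the report of player $i$. With $R_i:=\opt(v_{-i})$, the guarantee of $\A$ and $\eps\le q^2/4$ give
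\begin{equation}\label{eq:h}
(1+q^2/2)\,R_i\ \le\ h_i\ \le\ (1+q^2)\,R_i .
\end{equation}

\smallskip\noindent\emph{Prices.}
Since $v_{-i}(x)\le R_i\le h_i$, we have $p_i\ge0$. The test in line~4 ensures $\pi_i\le v_i(z)$. This is (D1).

\smallskip\noindent\emph{Truthfulness.}
Fix $i$ and $v_{-i}$. Let $\bar v_i$ be the true valuation of player $i$, let $\bar v=\bar v_i+v_{-i}$, and put
\[
M:=\opt(\bar v_i),\qquad W:=\opt(\bar v)\le R_i+M,\qquad \sigma:=W+qM-h_i .
\]
Under any report, her free share is worth $q\bar v_i(y^i)\le qM$ to her, and her true gain from accepting is
\[
\bar v_i(x_i+qy^i)-p_i\ =\ \bar v(x)+q\bar v_i(y^i)-h_i\ \le\ \sigma .
\]
So no report gives her more than $U^*:=qM+\max\{\sigma,0\}$.

Under the true report, the free share is worth at least $(1-\eps)qM$, the gain from accepting is at least $\sigma-\eps(W+qM)$, and she accepts exactly when this gain is nonnegative. If $\sigma\le0$, her utility is thus at least $(1-\eps)U^*\ge(1-\eps_0)U^*$. If $\sigma>0$, then~\eqref{eq:h} gives
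\[
(1+q^2/2)R_i\le h_i<W+qM\le R_i+2M,\qquad\text{hence}\qquad R_i<4M/q^2 .
\]
Her utility then falls short of $U^*$ by at most
\[
\eps(W+2qM)\ \le\ \eps(R_i+2M)\ \le\ 5\eps M/q^2\ \le\ \eps_0\,qM\ \le\ \eps_0U^* .
\]
This proves (D2).

\smallskip\noindent\emph{Welfare.}
Suppose that player $i$ declines. By line~4, \eqref{eq:h} and $R_i\le\opt(v)$,
\[
v(x)+qv_i(y^i)\ <\ h_i\ \le\ (1+q^2)\opt(v).
\]
Since $v(x)\ge(1-\eps)\opt(v)$ and $v_i(y^i)\ge(1-\eps)v_i(x)$, it follows that
\[
v_i(x)\ \le\ \frac{q^2+\eps}{q(1-\eps)}\,\opt(v)\ \le\ 2q\opt(v).
\]
A player who accepts has $v_i(z)\ge v_i(x)$. Using $2nq=\eps_0/2$ and $\eps\le\eps_0^2/2$, we obtain
\[
v(z)\ \ge\ (1-\eps-\eps_0/2)\opt(v)\ \ge\ (1-\eps_0)(1+\eps_0/2)\opt(v).
\]
Dividing by $1+2nq=1+\eps_0/2$ gives (D3).
\qed

\subsection{The Integral Mechanism}\label{sec:int}

The rounding step is that of Lavi and Swamy~\cite{LS}.

\medskip
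\noindent{\it Proof of Theorem~\ref{thm:mech}.}
Compute $(\hat z,\hat\pi)$ by Algorithm~\ref{alg:mech} and put $\rho:=\alpha/(1+\eps)^2$. Use Theorem~\ref{thm:dec} to sample $X\in\QI$ with expectation $\rho\hat z$ (take $X=0$ if $\hat z=0$). Return $X$, and charge player $i$ the price $\hat\pi_i\,v_i(X)/v_i(\hat z)$. If $v_i(\hat z)=0$, charge nothing; in this case $\hat\pi_i=0$ by (D1).

By (D1) the price always lies between $0$ and $v_i(X)$, which gives (C1) and (C2). The expected price is $\rho\hat\pi_i$, and every linear valuation has expected value $\rho$ times its value at $\hat z$. So expected utilities and expected welfare are $\rho$ times their fractional counterparts. As $\rho$ does not depend on the reports, (D2) gives (C3) and (D3) gives (C4).

The mechanism calls $\A$ at most $2n+1$ times. Hence $\hat z$ has polynomially many nonzero entries, and the decomposition takes polynomial time.
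\qed

\section*{Appendix I: The Factor $1+4\eps$ Requires a Bound on $\eps$}

This appendix is not used in the proofs above. For $\eps=\sqrt{\ln s}$, the wording of~\cite[Theorem~1]{EMR} promises $\Gamma=1+4\sqrt{\ln s}$ with only $s$ calls. For large $s$ this contradicts the following bound.

\begin{proposition}
Let $\alpha=1/2$ and $x^*=(1/2,\dots,1/2)\in\R^s$. Consider a deterministic algorithm that sees $\Q$ only through the verifier, and calls it at most $s$ times and only at points of $\Q$. If it finds a convex decomposition of $\alpha x^*/\Gamma$ for every packing polytope $\Q\ni x^*$ and every verifier, then $\Gamma\ge(\ln s-1)/4$.
\end{proposition}

\begin{proof}
Let $e_j$ be the $j$-th unit vector. For $k\in\Z^s_{\ge1}$ and $\mu\in\R^s_{\ge0}$ define
\[
\Q(k,\mu):=\bigl\{y:\ 0\le y\le k,\ \ \mu^Ty\le\max\{\mu^Tx^*,\ \textstyle\max_j\mu_jk_j\}\bigr\}.
\]
This packing polytope contains $x^*$ and every $k_je_j$. It has a $1/2$-verifier. Indeed, an optimal vertex has at most one coordinate $j$ strictly between $0$ and $k_j$, so its value is at most that of an integral point plus that of $k_je_j$.

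An adversary starts with $k=(1,\dots,1)$ and all coordinates \emph{fresh}. It only increases $k$, and it answers only with $0$ or with points $k_je_j$. (A repeated call gets its old answer.) At any time, every $\Q(k,\mu)$ is consistent with the answers so far. So the next query point, and finally each output point, must lie in all of these polytopes.

Consider a call $(c,x)$. If $c\le0$, answer $0$. Otherwise replace the negative entries of $c$ by zero and scale so that $\sum_jc_j=1$. Since $x\in\Q(k,c)$, we have $c^Tx\le\max\{1/2,\max_jc_jk_j\}$. If $\max_jc_jk_j\ge1/2$, answer with a maximizing $k_je_j$. If not, any answer $k_je_j$ with $c_jk_j\ge1/4$ is valid. Let $u\ge1$ be the number of fresh coordinates, and choose $j$ as follows.
\begin{compactenum}[(a)]
\item If some fresh $j$ has $c_j\ge1/(4u)$, set $k_j:=u$ and declare $j$ no longer fresh.
\item Otherwise some non-fresh $j$ has $c_j>0$. Increase $k_j$ until $c_jk_j\ge1/4$.
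\end{compactenum}
Now let $u$ be the number of fresh coordinates at the end. Rule (a) was used $s-u$ times and assigned the values $s,s-1,\dots,u+1$. So rule (b) was used at most $u$ times, each time lowering $\sum_j1/k_j$ by at most $1/(u+1)$. Therefore
\[
\sum_j\frac1{k_j}\ \ge\ u+\sum_{m=u+1}^s\frac1m-1\ \ge\ \ln s-1 .
\]
For an integral output point $y\ne0$, take $\mu_j=1/k_j$ where $y_j>0$ and $\mu_j=0$ elsewhere. Then $\mu^Ty>\mu^Tx^*$, so $y\in\Q(k,\mu)$ forces $\sum_jy_j/k_j\le1$. The same inequality holds for the convex combination $\alpha x^*/\Gamma$, whose entries all equal $1/(4\Gamma)$. Hence $4\Gamma\ge\sum_j1/k_j\ge\ln s-1$.
\qed
\end{proof}

\end{document}
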